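# Continuity of Apéry-Type Approximations Across Directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical constructions of irrationality proofs come in families indexed by the directions of a lattice, and conservative matrix fields (CMFs) encode these families. Weinbaum, Leibtag, Kalisch, Shalyt and Kaminer conjectured that the approximation exponent $\delta$, computed from fractions in lowest terms, depends continuously on the direction. We show that this holds in rank two, for balanced fields with rational linear poles and exponentially bounded denominators, wherever the spectrum is separated. The modulus of continuity is $O(\varepsilon\log(1/\varepsilon))$, and this is optimal. In rank three the statement is false, and in rank four an isolated direction can prove irrationality while all its neighbours fail. In every rank, the height of the full linear form is continuous along nondegenerate directions, and $\delta$ can exceed a continuous lower bound only where algebraic relations occur.

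## 1. Introduction

Apéry's proofs of the irrationality of $\zeta(2)$ and $\zeta(3)$ each rest on a single recurrence [1]. Beukers' integrals [2] placed these recurrences in large families, since the exponents in the integrands need not be equal. Rukhadze, Hata, Rhin and Viola, and Zudilin obtained their bounds for irrationality measures by choosing the ratios of such exponents with care [3–7].

Conservative matrix fields describe all these choices at once. They go back to Gosper's path-invariant matrices [8] and were developed for Diophantine approximation in [9–11]. Each lattice direction $v$ gives a sequence of rational approximations, whose quality is measured by an exponent $\delta(v)$. A positive exponent proves irrationality. Weinbaum et al. [11] found numerically that $\delta(v)$ behaves like a continuous function of the angle of $v$, and proposed continuity as a conjecture. This property is what justifies a local search for good directions.

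There are reasons to doubt it. The directions $(1,1)$ and $(1000,1001)$ give recurrences of very different degrees. Moreover, $\delta$ depends on the greatest common divisor of two holonomic sequences. The prime counting of [3–7] exhibits a common divisor, and so bounds $\delta$ from below, but it does not exclude further cancellation along particular directions.

Can such cancellation make the exponent jump? We show that the answer depends on the rank.

### 1.1 Main Results

Let $W(w)\in\mathrm{GL}_r(\mathbb Q)$ be the walk of a CMF to the lattice point $w$. Fix a nonzero rational column $c$ and independent rational rows $p,q$. The approximations in direction $v$ are

$$s_n(v)=\frac{p\,W(nv)\,c}{q\,W(nv)\,c}.$$

Regular walks, and separated, nondegenerate and free directions, are defined in Section 2.

Our first result proves the conjectured continuity for regular walks of rank two.

**Theorem A.** *Let $W$ be a regular walk of rank $r\ge2$, and let $U$ be a connected component of the set of separated directions. Suppose that $s_n(v)\to\xi\in\mathbb R$ for one integer vector $v\in U$. Then $s_n(v)\to\xi$ for every integer $v\in U$. There is a continuous function $\delta^\flat$ on $U$, depending only on the direction, such that*

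$$\delta(v)\ge\delta^\flat(v).$$

*Equality holds for every $v$ if $r=2$, and for every free $v$ in any rank. On compact sets, $\delta^\flat$ has modulus of continuity $O(\varepsilon\log(1/\varepsilon))$.*

The column $W(nv)c$ is the coefficient vector of a linear form in $r$ constants. Our second result concerns its projective height $h$, that is, its size after all common factors are removed.

**Theorem B.** *Let $W$ be a regular walk on a cone $\mathcal C$. There is a continuous function $\eta$ on $\mathcal C$, homogeneous of degree one, such that for every nondegenerate integer $v\in\mathcal C$,*

$$\limsup_{n\to\infty}\frac{h(W(nv)c)}n=\eta(v).$$

Our third result shows that $\delta$ itself need not be continuous beyond rank two.

**Theorem C.**

1. *There is a regular walk of rank three, with all directions separated, for which $\delta$ is discontinuous at every integer direction.*
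2. *There is a regular walk of rank four, with $\xi=(1+\sqrt5)/2$, for which $\delta=1$ in one separated direction and $\delta<0$ in all other nearby directions.*

We define $\delta$ as a lower limit. Whenever the limit considered in [11] exists, it equals our $\delta$.

### 1.2 Paper Structure

Section 2 fixes the definitions. Section 3 compares heights along nearby trajectories, and Section 4 bounds the cancellation along one trajectory. Section 5 proves Theorems A and B. Section 6 treats the integrals for $\zeta(2)$, proves Theorem C, and shows that the modulus of continuity is optimal. Section 7 lists what remains open.

## 2. Preliminaries

### 2.1 Heights and Approximation Exponents

For a place $\nu$ of $\mathbb Q$, let $\|\cdot\|_\nu$ be the maximum norm on columns and the induced operator norm on matrices. A norm without subscript is the real one. The height of a nonzero rational matrix is

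$$h(X)=\sum_\nu\log\|X\|_\nu .$$

It is nonnegative and invariant under scaling. We have $h(XY)\le h(X)+h(Y)$ when $XY\ne0$, and $h(X)\le\log\|X\|$ when $X$ is integral. The height of a fraction $a/b$ is that of the column $(a,b)^{\mathsf T}$.

**Definition 2.1 (Approximation exponent).** If $s_n(v)\to\xi$, put

$$\delta(v)=\liminf_{n\to\infty}\left(-1-\frac{\log|\xi-s_n(v)|}{h(s_n(v))}\right).$$

### 2.2 Regular Conservative Matrix Fields

A CMF of rank $r\ge2$ and dimension $d$ is a family $M_w(X)\in\mathrm{GL}_r(\mathbb Q(X_1,\dots,X_d))$, indexed by $w\in\mathbb Z^d$, such that

$$M_{w+w'}(X)=M_w(X)\,M_{w'}(X+w).$$

Fix an initial point $x\in\mathbb Q^d$ and an open convex cone $\mathcal C\subset\mathbb R^d\setminus\{0\}$. A *subcone* means the cone over a compact convex subset of $\mathcal C$. We impose two conditions.

**(R1)** There are integer linear forms $\ell_1,\dots,\ell_s$, positive on $\mathcal C$, such that every entry of the generators $M_{\pm e_i}$ has degree at most $0$, and its denominator is a product of factors $\ell_j(X)+\alpha$ with $\alpha\in\mathbb Q$.

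Call $w\in\mathcal C$ *deep* if all $\ell_j(w)$ exceed a fixed large constant, which we may enlarge. All but finitely many lattice points of a subcone are deep. A *walk* is a map $W$ from the deep lattice points to $\mathrm{GL}_r(\mathbb Q)$ satisfying

$$W(w')=W(w)\,M_{w'-w}(x+w).$$

The basic example is $W(w)=M_w(x)$, when these matrices are defined and invertible.

**(R2)** In each subcone, the matrices $W(w)$ with $|w|\le N$ have a common denominator of size $e^{O(N)}$.

**Definition 2.2.** A walk is *regular* if (R1) and (R2) hold.

Condition (R2) is a uniform version of the factorial reduction of [10, 12]. In the classical examples, it comes from denominators that are powers of $\operatorname{lcm}(1,\dots,N)$.

### 2.3 Directions

For $u\in\mathcal C$, condition (R1) gives limits

$$A_w(u)=\lim_{t\to\infty}M_w(x+tu).$$

They are real-analytic in $u$, and $w\mapsto A_w(u)$ is a homomorphism from $\mathbb Z^d$ to $\mathrm{GL}_r(\mathbb R)$. Let $\chi_1,\dots,\chi_r:\mathbb Z^d\to\mathbb C^\times$ be its joint eigenvalues, and put

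$$\gamma_k(u)=\sum_i u_i\log|\chi_k(e_i)|.$$

For integer $v$, the eigenvalues of $A_v(v)$ have moduli $e^{\gamma_k(v)}$.

**Definition 2.3.**

- A direction $u\in\mathcal C$ is *separated* if the $\gamma_k(u)$ are distinct and $c$ has a nonzero component along each common eigenvector.
- An integer $v\in\mathcal C$ is *nondegenerate* if $c$ is a cyclic vector of $A_v(v)$ and no quotient $\chi_k(v)/\chi_l(v)$ with $k\ne l$ is a root of unity.
- An integer $v\in\mathcal C$ is *free* if each nonzero homogeneous polynomial over $\mathbb Q[n]$, evaluated at the $2r$ entries of $pW(nv)$ and $qW(nv)$, vanishes only for a set of $n$ of density zero.

Simple joint eigenvalues and their eigenvectors vary analytically. Hence the separated directions form an open cone, on which the functions $\gamma_1>\dots>\gamma_r$ are real-analytic. Every separated integer direction is nondegenerate.

## 3. Comparing Nearby Trajectories

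Two nearby trajectories, followed to distance $N$, are joined by a path of length $m\approx\varepsilon N$. Each step of this path has height $O(\log N)$. The resulting bound $\varepsilon N\log N$ is useless, because the walks themselves have height $O(N)$. We replace $\log N$ by $\log(1/\varepsilon)$, by moving the path close to the initial point and interpolating.

In this section $\mathcal K$ is a subcone, and constants may depend on $\mathcal K$ and on the walk.

### 3.1 Size and Denominators

**Lemma 3.1.** *For deep lattice points $w,w'\in\mathcal K$,*

$$\log\|M_{w'-w}(x+w)\|\le C|w'-w|.$$

*Proof.* Join $w$ to $w'$ by a lattice path of length $O(|w'-w|)$ that stays within bounded distance of the segment. At each point $y$ of the path, the factors $\ell_j(x+y)+\alpha$ are $\gg1+|y|$. The generators have degree at most $0$, so they are bounded along the path. ∎

Choose a basis $v_1,\dots,v_d$ of $\mathbb Z^d$ contained in $\mathcal C$. To obtain one, complete a primitive $v_1\in\mathcal C$ to a basis and add large multiples of $v_1$ to the other vectors. All $\ell_j(v_i)$ are positive.

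**Lemma 3.2.** *Condition (R2) also holds for the inverses $W(w)^{-1}$.*

*Proof.* By the adjugate formula, it suffices to treat $1/\det W(w)$. Both $\det M_{v_i}$ and its reciprocal have degree at most $0$ and denominators as in (R1). Thus $\det M_{v_i}$ is a constant times a quotient of two products with equally many factors $\ell_j+\alpha$.

For deep $y$ with $|y|,m=O(N)$, it follows that

$$\frac{\det W(y+mv_i)}{\det W(y)}=\lambda_i^m\prod\frac{(\beta)_m}{(\beta')_m}.$$

Here $\lambda_i\in\mathbb Q^\times$ is fixed, the product has bounded length, and $\beta,\beta'$ are positive rationals of size $O(N)$ with bounded denominators.

Outside a fixed finite set of primes, each prime power $\pi^k\le CN$ divides $m/\pi^k+O(1)$ factors of each rising factorial, and larger prime powers divide none. The main terms cancel in the quotient. Its valuation is therefore $O(\lfloor\log(CN)/\log\pi\rfloor)$. At the remaining primes the valuation is $O(N)$.

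Fix a deep lattice point $w_0$ and write $w-w_0=\sum m_iv_i$. The point $w_0+\sum\max(m_i,0)v_i$ can be reached from both $w_0$ and $w$ by at most $d$ moves of the above kind. Hence the same valuation bounds hold for $\det W(w)$. Chebyshev's bound $\operatorname{lcm}(1,\dots,N)=e^{O(N)}$ completes the proof. ∎

### 3.2 Short Paths Have Small Height

**Lemma 3.3.** *There are $C>0$ and $0<\kappa<1/e$ with the following property. If $w,w'\in\mathcal K$ are deep lattice points and $m$ is a positive integer with $|w'-w|\le m\le\kappa|w|$, then*

$$h\bigl(M_{w'-w}(x+w)\bigr)\le Cm\log\frac{|w|}m.$$

*Proof.* Put $z=w'-w$.

*Clearing the poles.* Expand $z$ in the basis $v_i$. This writes $M_z(X)$ as a product of $O(m)$ shifts of the matrices $M_{\pm v_i}$, along at most $d$ straight segments. Each $\ell_j$ is strictly monotone on each segment, so any given linear factor occurs in a bounded number of denominators.

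Consequently there are a fixed finite set $\mathcal A\subset\mathbb Q$, a fixed integer $e_0$, and an integer $K=C_1m$ such that

$$B(X)=\prod_{j=1}^s\prod_{\alpha\in\mathcal A}\binom{\ell_j(X)+\alpha+K}{2K+1}^{e_0}$$

makes $P(X)=B(X)M_z(X)$ a polynomial matrix. The entries of $M_z$ have degree at most $0$, so those of $P$ have degree at most $\Delta=\deg B=O(m)$.

*Values near the initial point.* Consider the box

$$\mathcal B=C_2m\,v_1+\{0,1,\dots,\Delta\}^d.$$

For a large fixed integer $C_2$, both $\mathcal B$ and $\mathcal B+z$ consist of deep points of size $O(m)$ in a fixed subcone around $v_1$. For $y\in\mathcal B$,

$$M_z(x+y)=W(y)^{-1}W(y+z).$$

By (R2) and Lemma 3.2, these matrices have a common denominator $e^{O(m)}$. So do the numbers $B(x+y)$, because $\binom\beta k\in b^{-2k}\mathbb Z$ whenever $\beta\in b^{-1}\mathbb Z$. Hence there is a positive integer $D=e^{O(m)}$ such that $DP(x+y)$ is integral for all $y\in\mathcal B$.

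*Interpolation.* By Newton's formula, a polynomial of degree at most $\Delta$ that is integral on $\mathcal B$ is integral on all of $\mathbb Z^d$. In particular,

$$D\,B(x+w)\,M_z(x+w)$$

is an integer matrix. On $\mathcal K$ we have $\ell_j(w)\asymp|w|$. For small $\kappa$ this gives

$$0<B(x+w)\le(C|w|/m)^{Cm}.$$

Lemma 3.1 now bounds the norm of this integer matrix, and hence the height of $M_z(x+w)$. ∎

**Proposition 3.4.** *Let $E$ be a nonzero rational matrix with $r$ columns. For $u\in\mathcal C$, let $[tu]$ be a lattice point nearest to $tu$, and put*

$$\eta_E(u)=\limsup_{t\to\infty}\frac{h(EW([tu]))}t.$$

*Then $\eta_E$ is finite and homogeneous of degree one. On compact sets it has modulus of continuity $O(\varepsilon\log(1/\varepsilon))$. For integer $v$, the upper limit may be taken over integers $t$.*

*Proof.* By (R2) and Lemma 3.1, $h(EW(w))=O(|w|)$ on subcones. Apply Lemma 3.3 to a path and to its reverse, decreasing $\kappa$ if necessary. This gives

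$$\bigl|h(EW(w'))-h(EW(w))\bigr|\le Cm\log\frac{|w|}m\qquad(|w'-w|\le m\le\kappa|w|).\tag{1}$$

Taking $w=[tu]$, $w'=[tu']$ and $m=\varepsilon t+O(1)$ gives the modulus of continuity. Taking $m$ bounded gives the last assertion. Homogeneity follows from the definition. ∎

## 4. Cancellation Along a Trajectory

Proposition 3.4 controls the matrix $EW(nv)$. Multiplying it by $c$ may create new common factors. We show that these are negligible for most $n$ in two cases.

The argument uses the principle behind Runge's method [13]: at each place, a point is close to only a few members of a family in general position. For $\gcd(a^n-1,b^n-1)$ with multiplicatively independent $a,b$, Bugeaud, Corvaja and Zannier [14] obtained a bound for all large $n$ from the Subspace Theorem. A bound for most $n$ suffices here.

**Proposition 4.1.** *Let $v$ be nondegenerate. Suppose that either*

1. *$E$ is an invertible $r\times r$ matrix, or*
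2. *$E$ has rows $p,q$, and $v$ is free.*

*Put $X_n=EW(nv)$. For every $\varepsilon>0$, outside a set of $n$ of density zero, we have $X_nc\ne0$ and*

$$G_n:=h(X_n)-h(X_nc)\le\varepsilon n.$$

*Moreover, $\limsup h(X_nc)/n=\eta_E(v)$, where $n$ runs over the indices with $X_nc\ne0$.*

*Proof.* Put $A=A_v(v)$ and $c_j(n)=M_{jv}(x+nv)c$. Then

$$X_nc_j(n)=X_{n+j}c,\qquad c_j(n)\longrightarrow A^jc\quad(n\to\infty).$$

*Choosing the shifts.* For every nonzero row $y$, the sequence $yA^jc$ is a nonzero nondegenerate linear recurrence. By the Skolem–Mahler–Lech theorem [15], it has finitely many zeros. Thus each hyperplane contains $A^jc$ for only finitely many $j$.

Given $J\ge r$, we can therefore choose inductively a set $S$ of $J$ nonnegative integers such that any $r$ of the vectors $A^jc$, $j\in S$, are independent. The same then holds for the $c_j(n)$ when $n$ is large. Below, the constants in $O(\log n)$ may depend on $S$.

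*An auxiliary form.* Let $Y$ be a matrix of indeterminates of the same shape as $X_n$. There is a nonzero form $F(Y)$ over $\mathbb Q[n]$, of degree $D=O(\sqrt J)$, that vanishes on each linear space $Yc_j(n)=0$ with $j\in S$.

In case 1, take $F=\det Y$. In case 2, each of these spaces has codimension two, so $F$ exists as soon as

$$\binom{D+2r-1}{2r-1}>J\binom{D+2r-3}{2r-3}.$$

This holds for $D=\lceil2r\sqrt J\rceil$. In both cases, $F(X_n)\ne0$ outside a set $\mathcal N$ of density zero.

*Local estimates.* Take a large $n\notin\mathcal N$, and write $c_j=c_j(n)$. Since $F(X_n)\ne0$, none of the $X_nc_j$ vanishes. Define

$$\mu_\nu(j)=\log\frac{\|X_n\|_\nu\|c_j\|_\nu}{\|X_nc_j\|_\nu}\ge0.$$

Values of fixed rational functions at $n$ have height $O(\log n)$. Therefore

$$\sum_\nu\mu_\nu(j)=G_{n+j}+O(\log n).\tag{2}$$

For each $j$ we can write $F(Y)=\sum_i(Yc_j)_iF_{ij}(Y)$, with forms $F_{ij}$ of degree $D-1$ over $\mathbb Q(n)$. Hence

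$$\max_{j\in S}\mu_\nu(j)\le\log\frac{\|X_n\|_\nu^D}{|F(X_n)|_\nu}+b_\nu,\qquad\sum_\nu b_\nu=O(\log n).\tag{3}$$

Next, let $T$ be a matrix whose columns are any $r$ of the $c_j$. Since $X_n=(X_nT)T^{-1}$, one of these $r$ indices satisfies

$$\mu_\nu(j)\le\log\bigl(\|T\|_\nu\|T^{-1}\|_\nu\bigr),$$

with an additional $\log r$ at the real place. Let $b'_\nu$ be the largest of these bounds over all $T$. Then at most $r-1$ indices have $\mu_\nu(j)>b'_\nu$, and so

$$\sum_{j\in S}\mu_\nu(j)\le(r-1)\max_{j\in S}\mu_\nu(j)+Jb'_\nu,\qquad\sum_\nu b'_\nu=O(\log n).\tag{4}$$

*Averaging.* Sum (4) over all places, and use (2), (3) and the product formula. For large $n\notin\mathcal N$,

$$\sum_{j\in S}G_{n+j}\le(r-1)D\,h(X_n)+O(\log n)\le C\sqrt J\,n,$$

where $C$ does not depend on $J$. Since $G_n\ge-h(c)$, at most $2C\sqrt J/\varepsilon$ indices $j\in S$ have $G_{n+j}>\varepsilon(n+j)$. Counting pairs $(n,j)$ shows that the exceptional set has upper density at most $2C/(\varepsilon\sqrt J)$. As $J$ is arbitrary, its density is zero.

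Finally, choose $n_k$ with $h(X_{n_k})/n_k\to\eta_E(v)$. There are nonexceptional indices $n'_k=(1+o(1))n_k$, and (1) gives $h(X_{n'_k})=h(X_{n_k})+o(n_k)$. Thus $\limsup h(X_nc)/n\ge\eta_E(v)-\varepsilon$ for every $\varepsilon>0$. The reverse inequality follows from $h(X_nc)\le h(X_n)+h(c)$. ∎

## 5. Proving Continuity

*Proof of Theorem B.* Apply Propositions 3.4 and 4.1 with $E$ the identity matrix. ∎

For Theorem A, we must also follow the limit and the error as the direction moves.

**Lemma 5.1.** *For each nonzero complex row $y$ there is an index $k(y)$ such that, for every integer $v\in U$,*

$$|yW(nv)c|=\exp\bigl(\gamma_{k(y)}(v)\,n+o(n)\bigr).$$

*The rows with $k(y)\ge k$, together with zero, form a subspace of dimension $r-k+1$.*

*Proof.* Fix $v$, and keep the notation $A$ and $c_j(n)$. For large $n$, the vectors $c_0(n),\dots,c_{r-1}(n)$ form a basis, which converges to the basis $c,Ac,\dots,A^{r-1}c$. Expanding $c_r(n)$ in it gives a scalar recurrence of order $r$, whose solutions are exactly the sequences $yW(nv)c$. Its coefficients converge, and its limiting characteristic roots are the eigenvalues of $A$. These are nonzero and have distinct moduli.

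By the theorems of Poincaré and Perron [16, §8.2], the ratio of consecutive terms of each nonzero solution tends to one of these roots, and every root occurs. This gives the stated growth, and the stated flag of subspaces, with an index $k(y,v)$ that may still depend on $v$.

The norm $\|yW(nv)\|$ is comparable to $\max_{0\le j<r}|yW((n+j)v)c|$, so it has the same exponential rate. Lemma 3.1 gives

$$\bigl|\log\|yW(w)\|-\log\|yW(w')\|\bigr|\le C|w-w'|.$$

Hence $\gamma_{k(y,v)}(v/|v|)$ is a locally Lipschitz function of $v/|v|$. The $\gamma_k$ are continuous and distinct on $U$. It follows that $k(y,v)$ is constant on the integer directions near any point of $U$, and therefore on all integer directions of $U$. ∎

*Proof of Theorem A.*

**Identifying the limit.** Put $y=p-\xi q\ne0$, so that

$$s_n(v)-\xi=\frac{yW(nv)c}{qW(nv)c}.$$

If $k(y)<k(q)$, this quotient is unbounded. If $k(y)=k(q)$, then $y-\lambda q$ has larger index for some $\lambda\ne0$, and the quotient tends to $\lambda$. Both contradict the assumed convergence in one direction. Hence $k(y)>k(q)$, and $s_n(v)\to\xi$ for every integer $v\in U$.

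**The rate of convergence.** By Lemma 5.1,

$$|s_n(v)-\xi|=e^{-g(v)n+o(n)},\qquad g=\gamma_{k(q)}-\gamma_{k(y)}.$$

The function $g$ is positive and real-analytic on $U$.

**The arithmetic growth.** Let $E$ have rows $p,q$, and put $\sigma(v)=\limsup h(s_n(v))/n$. Since $h(s_n(v))=h(EW(nv)c)$, we have $\sigma(v)\le\eta_E(v)$. Proposition 4.1 gives equality when $r=2$, by case 1, and when $v$ is free, by case 2.

For infinitely many $n$ we have $s_n\ne s_{n+1}$, and then $|s_n-s_{n+1}|\ge e^{-h(s_n)-h(s_{n+1})}$. Thus $\sigma(v)\ge g(v)/2$. By continuity, $\eta_E\ge g/2>0$ throughout $U$.

**The approximation exponent.** Definition 2.1 gives $\delta(v)=g(v)/\sigma(v)-1$. By Proposition 3.4, the function

$$\delta^\flat=\frac g{\eta_E}-1$$

has all the required properties. ∎

In particular, for a regular walk of rank two, every integer direction sufficiently close to a separated direction with $\delta>0$ proves the irrationality of the same constant.

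## 6. Examples and Counterexamples

### 6.1 The Rhin–Viola Integrals for $\zeta(2)$

For $w=(a_1,a_2,a_3;b_1,b_2)$, put

$$I(w)=\int_0^1\!\!\int_0^1\frac{t^{a_2-1}(1-t)^{b_1-a_2-1}u^{a_3-1}(1-u)^{b_2-a_3-1}}{(1-tu)^{a_1}}\,dt\,du.$$

Let $\mathcal C$ be the cone on which the ten forms

$$a_i,\qquad b_j-a_i,\qquad b_1+b_2-a_1-a_2-a_3$$

are positive. The row $(I(w),I(w-e_1))$ is transported by the rank-two CMF whose five generators are written out in [17, §4.1]. Their entries have degree at most $0$. Their denominators and determinants factor into linear polynomials whose linear parts are among these ten forms. Thus (R1) holds.

At deep points, Rhin and Viola [5, §2] show that $I(w)\in\mathbb Q+\mathbb Z\zeta(2)$, with denominator dividing $\operatorname{lcm}(1,\dots,N)^2$ for some $N=O(|w|)$. Define $W(w)$ by

$$(I(w),I(w-e_1))=(1,\zeta(2))\,W(w).$$

Since $\zeta(2)$ is irrational, $W$ satisfies the transport identity with $x=0$, and so has constant rank. If that rank were one, all the integrals would lie on one rational line. This is impossible, because Beukers' integrals give nonzero elements of $\mathbb Z+\mathbb Z\zeta(2)$ tending to zero. Hence $W$ is a regular walk.

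Take $c=(1,0)^{\mathsf T}$, $p=(-1,0)$ and $q=(0,1)$. The lower left entry of $A_{e_1}$ is

$$\frac{(b_1-a_1)(b_2-a_1)}{a_1(b_1+b_2-a_1-a_2-a_3)}\ne0,$$

so $c$ is never a common eigenvector. A direction is therefore separated exactly when $\gamma_1\ne\gamma_2$. This holds in Beukers' direction $(1,1,1;2,2)$, where the eigenvalues are $(-11\pm5\sqrt5)/2$. By Theorem A, the exponent of the reduced approximations to $\zeta(2)$ is continuous on the whole component containing this direction.

### 6.2 Discontinuity in Higher Rank

*Proof of Theorem C.* Both fields below are constant. We take $W(w)=M_w$, and regularity is immediate.

**Rank three.** On the cone $0<a<b$, let

$$M_{(a,b)}=\operatorname{diag}(2^b,2^a,1),\qquad c=(1,1,1)^{\mathsf T},\quad p=(0,1,-1),\quad q=(1,0,-1).$$

Every direction is separated, and

$$s_n(a,b)=\frac{2^{an}-1}{2^{bn}-1}\longrightarrow0.$$

For coprime $a,b$, the greatest common divisor of numerator and denominator is $2^n-1$. The lower limit in Definition 2.1 is then a limit, and

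$$\delta(a,b)=-\frac{a-1}{b-1}>-\frac ab.$$

If distinct primitive directions $(a_k,b_k)$ approach that of $(a,b)$, then $b_k\to\infty$ and $\delta(a_k,b_k)\to-a/b$. So $\delta$ is discontinuous at $(a,b)$.

**Rank four.** Let $\varphi=(1+\sqrt5)/2$, let $F_m$ be the Fibonacci numbers, and put $Q=\begin{pmatrix}1&1\\1&0\end{pmatrix}$. On the positive quadrant, let

$$M_{(a,b)}=2^bQ^a\oplus Q^b,\qquad c=(1,0,1,0)^{\mathsf T},\quad p=(1,0,-1,0),\quad q=(0,1,0,-1).$$

In direction $(1,1)$ the eigenvalues have moduli $2\varphi>\varphi>2/\varphi>1/\varphi$, and this direction is separated. We have

$$s_n(a,b)=\frac{2^{bn}F_{an+1}-F_{bn+1}}{2^{bn}F_{an}-F_{bn}}.$$

For $(a,b)=(1,1)$ this equals $F_{n+1}/F_n$, so $\delta(1,1)=1$.

In nearby directions the limit is still $\varphi$. The identity $F_{m+1}-\varphi F_m=(-\varphi)^{-m}$ gives $g(a,b)=2a\log\varphi$. When $a\ne b$, the greatest common divisor of numerator and denominator divides

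$$F_{an+1}F_{bn}-F_{an}F_{bn+1}=\pm F_{|a-b|n}\ne0.$$

Hence $\sigma(a,b)=b\log2+a\log\varphi+O(|a-b|)$. As $b/a\to1$ with $b\ne a$,

$$\delta(a,b)\longrightarrow\frac{2\log\varphi}{\log(2\varphi)}-1<0.\qquad∎$$

### 6.3 The Modulus of Continuity Is Optimal

On the positive quadrant, consider

$$W(a,b)=\operatorname{diag}\left(2^{-a}\binom{2a}a\Big/\binom{2b}b,\ 1\right),\qquad c=(1,1)^{\mathsf T},\quad p=(1,0),\quad q=(0,1).$$

The first entries of the two generators are $(2X_1+1)/(X_1+1)$ and $(X_2+1)/(4X_2+2)$. Also $\binom{2b}b$ divides $\operatorname{lcm}(1,\dots,2b)$. So this is a regular walk of rank two. Directions near $(1,1)$ are separated, with $\xi=0$ and $g(a,b)=(2b-a)\log2$, and $\delta(1,1)=0$.

Let $b=(1+\varepsilon)a$ with $\varepsilon>0$ small. We count primes as in [3, 4]. Take an integer $1\le k\le1/\varepsilon$ and a prime $\pi$ with

$$\frac{2an}k<\pi\le\frac{2bn}k.$$

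Then $\lfloor2an/\pi\rfloor=k-1$ and $\lfloor2bn/\pi\rfloor=k$. For large $n$, Legendre's formula shows that $\pi$ divides exactly one of $\binom{2an}{an}$ and $\binom{2bn}{bn}$.

The quotient of these binomial coefficients is less than one. Its reduced denominator is therefore at least the square root of the product of all such primes. Its $2$-adic valuation is $O(\log n)$. The prime number theorem now gives

$$\sigma(a,b)\ge a\log2+(b-a)\sum_{k\le1/\varepsilon}\frac1k.$$

Hence $\delta(1,1)-\delta(a,b)\gg\varepsilon\log(1/\varepsilon)$. The modulus in Theorem A cannot be improved, and $\delta$ need not be Lipschitz even in rank two.

## 7. Discussion and Outlook

### 7.1 The Hypotheses

Our positive results assume regularity. We do not know whether (R2) can be replaced by the weaker requirement that each trajectory separately has exponentially bounded height.

We also do not prove that the lower limit defining $\delta$ is a limit. Proposition 4.1 leaves an exceptional set of density zero, and removing it would require a bound for the greatest common divisor at every index.

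### 7.2 Higher Rank

By Theorem A, $\delta$ can differ from $\delta^\flat$ only in directions that carry an algebraic relation, and there it can only be larger. Theorem C shows that such a direction can prove irrationality while a search among its neighbours detects nothing. For the higher-rank hypergeometric fields, which directions fail to be free, and does any of them improve the exponent?
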